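# A susceptibility exponent larger than one forces a cusp in the random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a finite-volume inequality for the ground state of any random field ferromagnet. If a mass $R$ given to the block magnetizations leaves an averaged susceptibility larger than $1/R$, then avalanches as large as the block magnetization occur at a finite rate, under sources of the natural scaling strength. At a once unstable fixed point, standard crossover scaling gives this condition whenever $\gamma>1$. The second cumulant, as a functional of the sources, then has a linear cusp. This applies in $d=3$, $4$ and $5$, and it is incompatible with a cuspless interacting fixed point such as the one predicted above $d_{DR}\simeq5.1$. For Dyson's hierarchical model we prove, with no scaling hypothesis, that every cuspless fixed point is Gaussian or trivial.

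---

To all orders of perturbation theory, the critical point of the random field Ising model (RFIM) [1] is that of the pure model in two fewer dimensions. Parisi and Sourlas traced this dimensional reduction (DR) to a supersymmetry (SUSY) [2], but DR is known to be wrong in $d=3$ [3]. With a truncated functional renormalization group (FRG), Tissier and Tarjus found that SUSY and DR break when the second cumulant of the renormalized random field acquires a linear cusp, and that this happens only below $d_{DR}\simeq5.1$ [4]. The latest estimate is $5.11\pm0.09$ [5], and a similar threshold is predicted for long-range interactions [6]. The cusp survives at the fixed point when the fractal dimension $d_f$ of the largest ground-state avalanches equals $d-d_\phi$, where $d_\phi=(d-4+\bar\eta)/2$ is the dimension of the field [7]. Kaviraj, Rychkov and Trevisani instead find the SUSY fixed point stable down to $d\simeq4.2$–$4.6$ [8], and others have argued that DR fails for all $d<6$ [9]. These conclusions rest on truncations, perturbative calculations or heuristic arguments. In this letter we derive an exact criterion for the cusp, which involves only averaged one-copy quantities. The cuspless fixed points that have been proposed satisfy it, and so cannot be exactly cuspless.

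We work at zero temperature on a finite set of sites, with energy

$$
E[\phi]=-\sum_{x<y}J_{xy}\phi_x\phi_y+\sum_x\big[U(\phi_x)-h_x\phi_x\big],\qquad J_{xy}\ge0 . \tag{1}
$$

Either $\phi_x=\pm1$, or $\phi_x$ is real and $U$ is continuous and grows faster than $\phi^2$. Boundary conditions are absorbed in the random fields $h_x$. Their distribution is arbitrary for now, and an overline denotes the average over it.

Choose $n$ disjoint blocks of $v$ sites each. Their union $\Lambda$ has $N=nv$ sites, and the rest of the system may be arbitrarily large. Let $\Phi_a$ be the mean of $\phi$ over block $a$. We add a mass $R>0$ for these variables, which is a block version of the FRG infrared regulator, and a uniform field $H>0$ on $\Lambda$:

$$
\begin{aligned}
W_R(H)&=\max_\phi\Big\{v\sum_{a=1}^n\Big(H\Phi_a-\frac R2\Phi_a^2\Big)-E[\phi]\Big\},\\
\chi_R(H)&=\frac{\overline{W_R(H)+W_R(-H)-2W_R(0)}}{NH^2}.
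\end{aligned} \tag{2}
$$

The quantity $\chi_R$ is the averaged susceptibility of the regulated system, measured with a finite field step. Since $1/\chi_R-R$ plays the role of the curvature of the effective average potential [10], the condition $R\chi_R>1$ expresses the familiar double-well shape of that potential.

Avalanches are defined in the original system, *without* the regulator. We apply a source $Hj_a$ to block $a$ and use the dimensionless variables $s_a=R\Phi_a/H$ and $e=RE/(vH^2)$. For $j\in\mathbb R^n$ let

$$
w(j)=\max_\phi\big\{j\cdot s[\phi]-e[\phi]\big\}. \tag{3}
$$

Write $\vee$ and $\wedge$ for the sitewise maximum and minimum. Because $J_{xy}\ge0$,

$$
e[\phi\vee\phi']+e[\phi\wedge\phi']\le e[\phi]+e[\phi'] . \tag{4}
$$

It is a standard consequence that Eq. (3) has a largest maximizer $\phi(j)$, which is nondecreasing in every $j_a$ [11]. We set $s(j)=s[\phi(j)]$, $S(j)=\sum_as_a(j)$ and $\mathbf 1=(1,\dots,1)$. The *jump* at $j$ is $\lim_{t\downarrow0}[S(j+t\mathbf 1)-S(j-t\mathbf 1)]$. It is the size of the avalanche met at $j$ when the uniform field on $\Lambda$ is swept.

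Our main result is the following.

**Theorem 1.** *Let $0<\kappa\le1$ and $C\ge1$. Suppose that*

$$
R\chi_R(H)\ge1+\kappa \tag{5}
$$

*and that, for all $a$ and all real $t$,*

$$
\overline{s_a(t\mathbf 1)^4}\le C^4(1+|t|)^4 . \tag{6}
$$

*Put $\delta=\sqrt{\kappa/(8n)}$. There are constants $A,p>0$, depending only on $n$, $\kappa$ and $C$, with the following property. If $j$ is drawn uniformly from $[-A,A]^n$, independently of the disorder, then for $0<t\le1$*

$$
\mathrm{Prob}\big[\text{a jump}\ge\delta\text{ occurs at }j+u\mathbf 1\text{ for some }0<u<t\big]\ge p\,t . \tag{7}
$$

The constants do not depend on the block size, the couplings or the dimension. The proof has four steps: (i) Eq. (5) bounds from below a duality gap, which measures the nonconvexity of a sample; (ii) if all avalanches were small, one could choose near-ground states almost continuously in $j$; (iii) Brouwer's theorem would then close the gap; (iv) a volume estimate turns the existence of large avalanches into a rate. The relation between duality gaps and nonconvexity is classical in optimization [12]. Step (ii) is where ferromagnetism is used.

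(i) In dimensionless form the regulated problem is $w_R(t)=\max_\phi\{t\mathbf 1\cdot s-|s|^2/2-e\}$, where $|\cdot|$ is the Euclidean norm. For a given sample define

$$
\begin{aligned}
X&=\frac{w_R(1)+w_R(-1)-2w_R(0)}{n}-1,\\
g&=\min_j\Big[w(j)+\frac{|j|^2}{2}\Big]-w_R(0).
\end{aligned} \tag{8}
$$

Equation (5) says that $\overline X\ge\kappa$. For all $s$ and $j$ we have $t\mathbf 1\cdot s-|s|^2/2\le j\cdot s+|j-t\mathbf 1|^2/2$, so that $w_R(\pm1)\le w(j)+|j\mp\mathbf 1|^2/2$. Adding these two bounds and minimizing over $j$ gives $nX\le2g$. Taking $j=0$ in $g$, and $\phi(0)$ as a trial state in $w_R(0)$, gives $2g\le|s(0)|^2$. Hence

$$
X\le\frac{2g}{n}\le Q,\qquad Q\equiv\frac{|s(0)|^2}{n}. \tag{9}
$$

We now fix the constants

$$
\begin{gathered}
q=\frac{4C^4}{\kappa},\qquad B=\sqrt n\,(1+\sqrt q),\qquad A=B+2,\\
D_0=\frac{16nCAq}{\kappa},\qquad \varepsilon=\frac{\kappa}{8D_0}<1 .
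\end{gathered} \tag{10}
$$

Let $\mathcal C$ be the cube $[-B-1,B+1]^n$, and let $D=S((B+1)\mathbf 1)-S(-(B+1)\mathbf 1)$ be the total increase of $S$ across it. Equation (6) gives $\overline{Q^2}\le C^4$ and $\overline D\le2nCA$. Since $X\le Q$,

$$
\kappa\le\overline X\le\frac\kappa2+q\,\mathrm{Prob}\Big[X\ge\frac\kappa2,\ Q\le q\Big]+\frac{\overline{Q^2}}{q}.
$$

The probability on the right is therefore at least $\kappa/(4q)$. Markov's inequality gives $\mathrm{Prob}[D>D_0]\le\kappa/(8q)$. With probability at least $\kappa/(8q)$, a sample thus satisfies

$$
X\ge\kappa/2,\qquad Q\le q,\qquad D\le D_0 . \tag{11}
$$

We fix such a sample until step (iv).

(ii) For any $z\in\mathbb R^n$, the set $\mathcal L=z+\varepsilon\mathbb Z^n+\mathbb R\mathbf 1$ is a lattice of parallel sweep lines. We claim that some point of $\mathcal L\cap\mathcal C$ carries a jump of size at least $\delta$. Suppose that none does. Only finitely many lines meet $\mathcal C$, and $S$ is monotone on each. By compactness there is an $\omega>0$ such that

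$$
S(k+\omega\mathbf 1)-S(k-\omega\mathbf 1)<\delta\qquad\text{for all }k\in\mathcal L\cap\mathcal C . \tag{12}
$$

For $j\in\mathbb R^n$ and each $a$, let $k^a(j)$ be the unique point of $\mathcal L$ whose $a$th coordinate is $j_a$ and whose $b$th coordinate lies in $(j_b-\varepsilon,j_b]$ for every $b$. Define

$$
\tilde\phi(j)=\bigvee_{a=1}^n\phi\big(k^a(j)\big),\qquad \tilde s(j)=s[\tilde\phi(j)] . \tag{13}
$$

Every point $k\in\mathcal L$ with $k\le j$ componentwise lies below one of the $k^a(j)$. To see this, slide $k$ along $\mathbf 1$ until some coordinate $a$ reaches $j_a$, and then raise the other coordinates by multiples of $\varepsilon$. So $\tilde\phi(j)$ is the maximum of $\phi(k)$ over all such $k$, and it is nondecreasing in $j$.

We also have $k^a(j\pm\omega\mathbf 1)=k^a(j)\pm\omega\mathbf 1$, and $k^a(j)\in\mathcal C$ when $|j|\le B$. If $\max_b|j'_b-j_b|\le\omega$, both $\tilde\phi(j)$ and $\tilde\phi(j')$ lie between $\tilde\phi(j-\omega\mathbf 1)$ and $\tilde\phi(j+\omega\mathbf 1)$. At each site, the increase of a maximum of $n$ increasing terms is at most the sum of their increases. Equation (12) then gives $|\tilde s(j')-\tilde s(j)|\le n\delta$. Let $F(j)$ be the average of $-\tilde s(j')$ over this small cube of values of $j'$. The map $F$ is continuous, and

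$$
|F(j)+\tilde s(j)|\le n\delta=\sqrt{n\kappa/8}\qquad(|j|\le B). \tag{14}
$$

The configuration $\tilde\phi(j)$ is nearly a ground state at $j$. Let $Y_j[\phi]=w(j)-j\cdot s[\phi]+e[\phi]\ge0$ be the excess energy. For $k=k^a(j)$, the bound $w(k)\ge w(j)-(j-k)\cdot s(j)$ yields

$$
Y_j[\phi(k)]\le(j-k)\cdot\big[s(j)-s(k)\big]\le\varepsilon\big[S(j)-S(k)\big]\le\varepsilon D_0 .
$$

Equation (4) and $Y_j\ge0$ imply $Y_j[\phi\vee\phi']\le Y_j[\phi]+Y_j[\phi']$. Therefore

$$
Y_j[\tilde\phi(j)]\le n\varepsilon D_0=n\kappa/8\qquad(|j|\le B). \tag{15}
$$

(iii) Compose $F$ with the nearest-point projection onto the ball $|j|\le B$. By Brouwer's theorem the composite has a fixed point $j$. If $|j|=B$, then $j\cdot F(j)\ge B^2$. On the other hand, $\phi(0)$ minimizes $e$ and is a trial state for $w(j)$, so $Y_j[\tilde\phi(j)]\ge j\cdot[s(0)-\tilde s(j)]$. Equations (11), (14) and (15), with $B\ge\sqrt n$, then give

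$$
j\cdot F(j)\le B\sqrt{nq}+\frac{n\kappa}{8}+B\sqrt{\frac{n\kappa}{8}}<B\big(\sqrt{nq}+\sqrt n\big)=B^2 .
$$

The fixed point is therefore interior, so that $F(j)=j$ and $|j+\tilde s(j)|^2\le n\kappa/8$. Using $\tilde\phi(j)$ as a trial state in the regulated problem,

$$
\begin{aligned}
w_R(0)&\ge-\tfrac12|\tilde s(j)|^2-e[\tilde\phi(j)]\\
&=w(j)+\tfrac12|j|^2-Y_j[\tilde\phi(j)]-\tfrac12|j+\tilde s(j)|^2 .
\end{aligned} \tag{16}
$$

It follows that $g\le n\kappa/8+n\kappa/16$, and Eq. (9) gives $X\le3\kappa/8$. This contradicts Eq. (11) and proves the claim.

(iv) Label the sweep lines by $y=(j_a-j_n)_{a<n}$. The change of variables $j\to(y,j_n)$ has unit Jacobian. By monotonicity, the points of $\mathcal C$ with a jump of at least $\delta$ form a closed set. The claim holds for every $z$, so the labels $y$ of these points meet every coset of $\varepsilon\mathbb Z^{n-1}$. They therefore fill a volume of at least $\varepsilon^{n-1}$. On each such line, an interval of length $t$ of starting points $j\in[-A,A]^n$ meets the jump during the sweep $0<u<t$. Multiplying by the probability of Eq. (11) gives Eq. (7) with

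$$
p=\frac{\kappa}{8q}\,\frac{\varepsilon^{n-1}}{(2A)^n}. \tag{17}
$$

This completes the proof. ∎

We now place the system at its critical point. Let the blocks be cubes of side $r$ that fill a cube $\Lambda$ of side $Kr$, so that $n=K^d$, and choose

$$
R=\rho\,r^{-(2-\eta)},\qquad H=\lambda\,r^{-(2-\eta)-d_\phi}. \tag{18}
$$

We use two scaling hypotheses. They are not proved here, but they are part of what is meant by a once unstable fixed point, with or without a cusp.

(H1) The field has dimension $d_\phi$. Precisely, for fixed $K$ the $L^4$ norm of $r^{d_\phi}\Phi_a$ is bounded uniformly in $r$, and it grows at most linearly with the scaled uniform field. This is Eq. (6) with $C$ independent of $r$.

(H2) A weak regulator obeys crossover scaling. Precisely, for some $c>0$ and all small $\rho$,

$$
\liminf_{\lambda\to0}\,\liminf_{K\to\infty}\,\liminf_{r\to\infty}\;r^{-(2-\eta)}\chi_R(H)\ge c\,\rho^{-\gamma}. \tag{19}
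$$

The reason for (H2) is that the regulator is a $Z_2$-even perturbation of range $r$ and dimensionless strength $\rho$. Beyond the scale $r$ it amounts to a displacement of order $\rho$ along the single relevant even direction. If the coefficient of this displacement vanishes, or if it points into the ordered phase, the response is only larger.

Equation (19) makes $R\chi_R$ at least of order $\rho^{1-\gamma}$. If $\gamma>1$, we can fix $\rho$, then $\lambda$, then $K$, so that Eq. (5) holds with $\kappa=1$ for all large $r$. Theorem 1 then yields, at a rate independent of $r$, avalanches that change the magnetization of $\Lambda$ by at least $\delta vH/R\propto r^{d-d_\phi}$. By (H1), no larger power is possible. Thus, *under (H1) and (H2), $\gamma>1$ implies $d_f=d-d_\phi$, and*

$$
\Big\langle\,\overline{\big[S(j+t\mathbf 1)-S(j)\big]^2}\,\Big\rangle_j\ge\delta^2p\,t\qquad(0<t\le1) \tag{20}
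$$

*uniformly as $r\to\infty$.* Here $\langle\cdot\rangle_j$ is the average over $[-A,A]^n$. The left side is built from the first two cumulants of two copies with nearby sources. At a fixed point with a smooth first cumulant and a cuspless second cumulant, it would be $o(t)$. Equation (20) is the linear cusp, in the form used in Ref. [7]. Conversely, if avalanches are subdominant then a mass $R$ caps the susceptibility at $1/R$, which requires $\gamma\le1$.

Published simulations give $\gamma=(2-\eta)\nu\simeq2.0$, $1.6$ and $1.2$ in $d=3$, $4$ and $5$ [13]. The cusp is therefore present in all three dimensions. In $d=5$, where Refs. [5] and [8] disagree, the value $\gamma\simeq1.24$ predicted by DR leads to the same conclusion. The cuspless fixed point found above $d_{DR}$ is reported to be once unstable [14], and it has the pure Ising exponent $\gamma=1+(6-d)/6+\cdots>1$. These properties are incompatible. For noninteger $d$, which has no lattice realization, this last statement is formal. It is literal for the long-range and hierarchical models that play the same role, to which we turn next. For $d\ge6$ one has $\gamma=1$ and no cusp is implied, as expected from the mean-field value $d_f=4$ [7].

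The avalanches in Eq. (7) occur in the presence of a static source, of scaling strength, that varies from block to block. For independent Gaussian fields of variance $\Delta$, this source can be absorbed in the disorder. Let $P_j$ be the probability of a jump of at least $\delta$ during the sweep $j+u\mathbf 1$, $0<u<1$. The density of the shifted disorder relative to the original one has second moment $\exp(vH^2|j|^2/\Delta)$. The Cauchy–Schwarz inequality and $\langle P_j\rangle_j\ge p$ then give

$$
P_0\ge p^2\exp\big(-A^2NH^2/\Delta\big),\qquad NH^2\propto r^{2\eta-\bar\eta}. \tag{21}
$$

For couplings $J_{xy}\propto|x-y|^{-d-\sigma}$ in the long-range regime one has $\bar\eta=2\eta$ [15]. The bound is then independent of $r$, and the large avalanches occur in a purely uniform field. In the one-dimensional chain $\gamma=1+3(\sigma-1/3)+\cdots$ [15]. Under (H1) and (H2) they therefore appear as soon as $\sigma$ exceeds $1/3$, whereas the truncated FRG predicts their absence up to $\sigma_c\simeq0.379$ [6].

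Finally, we remove the scaling hypotheses in Dyson's hierarchical RFIM [16,17], whose renormalization is exact. Each block consists of $b\ge2$ sub-blocks. A block of $b^l$ spins with total magnetization $M$ contributes $-Jb^{-(1+\sigma)l}M^2/2$ to the energy, where $0<\sigma<1/2$. The random fields are independent Gaussians of variance $\Delta$. With $b=2^d$ and $\sigma=2/d$ this is the hierarchical counterpart of the short-range model, and the nonclassical range $1/3<\sigma<1/2$ corresponds to $4<d<6$.

Write the uniform field as $\sqrt\Delta\,b^{-l/2}t$ and the ground-state magnetization as $M=(\sqrt\Delta/J)\,b^{(1/2+\sigma)l}m(t)$. Each sub-block is in its own ground state, in the applied field increased by $Jb^{-(1+\sigma)l}M$. The recursion is therefore

$$
m(t)=b^{-1/2-\sigma}\sum_{i=1}^bm_i(u),\qquad u=b^{-1/2}\big[t+m(t)\big], \tag{22}
$$

where the $m_i$ are independent and the solution of lowest energy is taken. The mean of the random field over a block is independent of its other modes. Hence $m(t)=m^0(t+\xi)$, with $\xi$ a standard Gaussian independent of $m^0$. By a *fixed point* we mean a law of nondecreasing functions of this form, with $\overline{|m(0)|}<\infty$, that is reproduced by Eq. (22).

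**Theorem 2.** *If $m$ is almost surely continuous at a fixed point, then $m$ is affine, with a nonrandom slope equal to $0$ or to $\chi_*=b^\sigma-1$.*

These are the trivial and the Gaussian fixed points. At any other fixed point, $m^0$ jumps with positive probability, and $\xi$ spreads the location of the jump over the whole line. Then $\overline{[m(t')-m(t)]^2}\ge c(t)\,|t'-t|$ for $t'$ near $t$, with $c(t)>0$, at every uniform field $t$.

To prove the theorem we first bound the slopes. When $m$ is continuous, $t\mapsto u$ is an increasing bijection of $\mathbb R$. Let $\chi$ be the slope of a chord of $m$, and let $\hat\chi$ be the mean slope of the corresponding chords of the $m_i$. Equation (22) gives

$$
\hat\chi=\frac{b^\sigma\chi}{1+\chi}=\chi+G(\chi),\qquad G(\chi)=\frac{\chi(\chi_*-\chi)}{1+\chi}. \tag{23}
$$

Let $\chi_{\max}$ be the essential supremum, over samples, of the Lipschitz constant of $m$. For any $c<\chi_{\max}$ there is a rational interval on which the chord slope exceeds $c$ with positive probability. By independence, all $b$ sub-blocks exceed it together with positive probability, and then $\hat\chi>c$. Equation (23) shows first that $\chi_{\max}\le b^\sigma$, and then that $\chi_{\max}\le b^\sigma\chi_{\max}/(1+\chi_{\max})$. So $\chi_{\max}\le\chi_*$, and $G\ge0$ on every slope that occurs.

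Now build $m$ from a tree of depth $l$ whose leaves are independent copies, and apply $t=0$ at the root. Follow one branch, and let $t_l$ be the field received at depth $l$. Equation (22) and the slope bound give $|u|\le b^{\sigma-1/2}|t|+b^{-1/2}|m(0)|$ at each step. Since $\sigma<1/2$, $\overline{|t_l|}$ is bounded uniformly in $l$.

Iterating Eq. (22), the fields $u_i$ at the leaves solve

$$
u_i=\sum_{i'}\mathcal K_{ii'}\,m^0_{i'}(u_{i'}+\xi_{i'}),\qquad \mathcal K=\sum_{k=1}^lb^{-k\sigma}\Pi_k, \tag{24}
$$

where $\Pi_k$ averages over blocks of $b^k$ leaves. The nonnegative matrix $\chi_*\mathcal K$ has row sums $1-b^{-l\sigma}<1$, so the solution is unique. With $\Pi_0=1$ and $\Pi_{l+1}=0$, its eigenvalue on the range of $\Pi_k-\Pi_{k+1}$ is $1-b^{-k\sigma}$. The diagonal entries of $(1-\chi_*\mathcal K)^{-1}$ are thus at most $C_0=\sum_{k\ge0}b^{k(\sigma-1)}$.

Vary the Gaussian variable $\xi$ of the chosen leaf, keeping all the other random data fixed, and consider the argument $z=t_l+\xi$ of its function $m^0$. By Eq. (24), a difference quotient of $z(\xi)$ is a diagonal entry of $(1-\mathcal K\,\mathrm{diag}\,\chi_i)^{-1}$, where the $\chi_i\in[0,\chi_*]$ are chord slopes. The geometric series shows that it lies in $[1,C_0]$. In particular $z$ has a density, so the slope $\chi_l=(m^0)'(z)$ exists almost surely. The same holds at every leaf. Averaging Eq. (23) for derivatives gives $\overline{\chi_{l+1}}-\overline{\chi_l}=\overline{G(\chi_l)}$. All slopes lie in $[0,\chi_*]$, and therefore

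$$
\sum_{l\ge0}\overline{G(\chi_l)}\le\chi_* . \tag{25}
$$

Let $z_0$ be the value of $z$ at $\xi=0$. Since $|z_0|\le|t_l|+(1+C_0)|\xi|$, the mean of $|z_0|$ is bounded uniformly in $l$. When $|z_0|\le T$, the conditional density of $z$ on $[-T,T]$ is at least $c_T=e^{-2T^2}/(\sqrt{2\pi}\,C_0)$. Hence

$$
\overline{G(\chi_l)}\ge c_T\;\overline{\,\mathbb 1_{|z_0|\le T}\int_{-T}^{T}G\big((m^0)'(z)\big)\,dz\,}. \tag{26}
$$

Suppose that the integral over the whole line were positive with positive probability. For $T$ large enough, the right side of Eq. (26) would then have a positive lower bound independent of $l$, contradicting Eq. (25). So, almost surely, $m'\in\{0,\chi_*\}$ almost everywhere.

The map $t\mapsto u$ is bi-Lipschitz, so Eq. (23) now gives $\hat\chi\in\{0,\chi_*\}$ for almost every $u$. This forces the $b$ slopes $m_i'(u)$ to be equal. They are independent, so they are nonrandom and equal to their mean. That mean is a Gaussian convolution of a bounded function, and hence is continuous in $u$. It takes only the values $0$ and $\chi_*$, so it is constant. ∎

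To conclude, the absence of a cusp is a condition on every sample: the renormalized energy must be convex, and in the hierarchical model the susceptibility may never exceed its Gaussian value. A truncation to finitely many cumulants does not test this condition. We have shown that it fails at every interacting hierarchical fixed point and, under (H1) and (H2), at every random field critical point with $\gamma>1$. Three questions remain open. We have not constructed the interacting hierarchical fixed point. For short-range couplings with $\bar\eta<2\eta$, the cusp is established for the cumulant functional, not separately at uniform sources. And we have not shown that the exponents depart from their DR values for $d\ge5$. Our lower bound on the cusp is very small, and it is compatible with an effect beyond all orders in $6-d$. The dimension $5.1$ may thus mark where the cusp becomes large enough to be seen, rather than where it first appears.
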